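\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large Optimal plans of unbounded packing dimension in multi-marginal optimal transport with Coulomb cost, soft modes of point charges, and fractal microstructure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\noindent
{\bf Abstract.} The Monge ansatz is now known to fail for the Coulomb cost in $\R^3$, but the counterexample \cite{OA26} still lives on finitely many smooth three-dimensional graphs. We show that the packing dimension of optimal plans admits no bound independent of the number $N$ of electrons. For every large $N$ we construct a bounded density with a unique symmetric optimal plan, which gives no mass to any set of packing dimension below $\kappa\log N$. Thus no ansatz made of countably many Lipschitz maps of a bounded number of parameters is exact for all $N$. The plan also has Hausdorff dimension greater than $3$, and no countable superposition of measurable Monge maps is optimal. The proof shows that Coulomb systems can have many soft modes, uses these to imitate a system of springs to high order, and lets the springs enforce a fractal microstructure. For smooth densities, the dimension bounds can be achieved by the support of the plan.

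\section{Introduction}

How many degrees of freedom do $N$ strictly correlated electrons have? According to Seidl's ansatz \cite{Se99,SGS07} the answer is three, because the position of one electron fixes the positions of all others. In the optimal transport formulation \cite{BDG12,CFK13} this is the Monge ansatz. It is correct for two electrons \cite{CFK13} and on the line \cite{CDD15}. For three marginals it fails for Frenkel-Kontorova and repulsive harmonic costs \cite{Fr19,GKR19} and, by a recent result \cite{OA26}, for the Coulomb cost in $\R^3$.

The reason for the interest in the ansatz, stressed in \cite{Fr19}, is that it reduces a problem on $\R^{3N}$ to a low-dimensional one. Its failure leaves room for such a reduction. The minimizer in \cite{OA26} is carried by finitely many smooth graphs, the kind of structure studied in \cite{MP17}. Four-dimensional optimal plans are known for radial densities \cite{Pa13}, but their extra dimension is just a rotation. On finite state spaces, a slight enlargement of the Monge class, the quasi-Monge states, always contains a minimizer \cite{FV18}. In the continuum, Pass \cite{Pa12} and Brizzi and Friesecke \cite{BF26} bound the dimension of optimal plans from above in terms of the mixed second derivatives of the cost. One may therefore hope that the Coulomb problem always has a minimizer whose dimension stays bounded as $N$ grows. We prove that, for packing dimension, it does not.
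\\[2mm]
{\bf Optimal transport with Coulomb cost.} Given a probability density $\rho$ on $\R^3$, the problem is to minimize
\be \label{Kant}
  \mathcal C[\gamma]=\int_{\R^{3N}}c_N\,d\gamma,\qquad c_N(x_1,...,x_N)=\sum_{1\le i<j\le N}\frac1{|x_i-x_j|},
\ee
over probability measures $\gamma$ all of whose $N$ one-point marginals equal $\rho\,dx$. The average $S\gamma$ of $\gamma$ over all permutations of the particles has the same marginals and cost. So the natural notion of uniqueness is uniqueness among symmetric plans.

The packing dimension of a set is the infimum of all $s$ such that the set is covered by countably many sets of upper box-counting dimension at most $s$. See \cite{Ma95} for this and for Hausdorff dimension.
\\[2mm]
{\bf The result.}

\begin{theorem} \label{T:main}
There are constants $\kappa>0$ and $N_0$ with the following property. For each $N\ge N_0$ there is a bounded, compactly supported probability density $\rho$ on $\R^3$ such that \eqref{Kant} has exactly one symmetric minimizer, and every minimizer $\gamma$, symmetric or not, satisfies:
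\\[1mm]
a) Along a sequence $\eps\to0$, each ball of radius $\eps$ has mass at most $\eps^{\kappa\log N}$. In particular, $\gamma$ vanishes on all sets of packing dimension less than $\kappa\log N$.
\\[1mm]
b) $\gamma$ vanishes on all sets of Hausdorff dimension less than $3+\frac1{12N}$.
\\[1mm]
c) There is a ball $B$ with $\int_B\rho=\frac1N$ such that $\gamma(\{x_1\in B,\ x_2=T(x_1)\})=0$ for every Borel map $T:\R^3\to\R^3$.
\end{theorem}

Part a) excludes every ansatz in which the configuration depends in a regular way on a bounded number of parameters. A $\theta$-H\"older image of a subset of $\R^k$ has packing dimension at most $k/\theta$. Hence, if $k/\theta<\kappa\log N$, countably many such images carry no mass at all. Sobolev and BV maps are Lipschitz on countably many sets which cover almost everything. So quasi-Monge states $S(T_1,...,T_N)_\sharp(\alpha\,dx)$ built from such maps are excluded as well. Part c) needs no regularity. It says that an electron in $B$ has uncountably many possible partners, none of which occurs with positive probability.

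Let us also say what is not proved. The Hausdorff dimension of our plans is close to $3$, and we do not know whether it can be made large. Our plans can be written as quasi-Monge states with very rough maps, so the sufficiency of that ansatz with arbitrary measurable maps remains open. The densities are rough, too. For smooth densities we obtain the dimension bounds for the support of the plan (Theorem \ref{T:smooth}).
\\[2mm]
{\bf The mechanism.} Consider $n$ particles $x_1,...,x_n$, each with a ``twin'' $x_{n+i}$, and the spring energy
\be \label{springs}
   q=\eta\sum_{i=1}^n\bigl(|\zeta_i|^2+|\zeta_i-\zeta_1|^2\bigr),\qquad \zeta_i=x_{n+i}-x_i,\quad \eta>0 .
\ee
By giving a particle and its twin slightly different marginals, one can force the stretch $\zeta_i$ to be a tiny but injective function of $x_i$. We think of it as a label. The second term in \eqref{springs} then forces all labels to agree. In this way the marginals can dictate a very wild coupling of $x_1,...,x_n$.

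Electrons do not interact by springs. However, if further electrons sit in suitable external potentials and are allowed to relax, the effective energy of the first $2n$ agrees with \eqref{springs} to high order at any one chosen configuration (Section \ref{S:soft}). The potentials depend on this configuration. So each auxiliary electron must be able to read off the whole configuration from its own position, as in Kolmogorov's superposition theorem \cite{Ko57}. In Section \ref{S:micro} we build a measure for which this is possible, which has absolutely continuous marginals, and which is high-dimensional on infinitely many scales. It is essential that the exponents governing the read-out do not depend on the number of auxiliary electrons. Section \ref{S:opt} proves optimality. The linear algebra behind the imitation is done in Section \ref{S:proof}.

\section{Soft modes and the imitation of springs} \label{S:soft}

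The mixed second derivatives of $c_N$ are $D_{x_i}D_{x_j}c_N=\Theta(x_i-x_j)$, where
$$
   \Theta(h)=|h|^{-3}\bigl({\rm Id}-3\,hh^T/|h|^2\bigr)
$$
is the (invertible) dipole tensor. External potentials alter only the diagonal blocks of the Hessian. This suggests the following notion.

\begin{definition}
A {\rm stiffness matrix} for distinct sites $a_1,...,a_N\in\R^3$ is a positive semidefinite symmetric $3N\times3N$ matrix $M$ with $3\times 3$ blocks $M_{ij}=\Theta(a_i-a_j)$ for $i\ne j$. The elements $v=(v_1,...,v_N)$ of its kernel are called {\rm soft modes}.
\end{definition}

Electrons $n+1,...,2n$ will be the twins. We put $I=\{1,...,n\}\cup\{2n+1,...,N\}$ and $I'=I\setminus\{N\}$.

\begin{theorem} \label{T:soft}
There is an absolute constant $C_0$ such that for all $n,m\ge2$ and $N\ge C_02^{6n+m}$ there exist $N$ sites and a stiffness matrix whose kernel $V$ has the following properties.
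\\[1mm]
{\rm (A)} The map $v\mapsto(v_1,...,v_{2n})$ is an isomorphism from $V$ to $\R^{6n}$.
\\[1mm]
{\rm (B)} Every homogeneous polynomial of degree $m$ on $V$ has the form $\sum_{i<N}P_i(v_i)$, with homogeneous polynomials $P_i$ of degree $m$ on $\R^3$.
\\[1mm]
{\rm (C)} On $V_0=\{v\in V: v_{n+i}=v_i \mbox{ for } i\le n\}$, the map $v\mapsto v_i$ has rank $3$ and the map $v\mapsto(v_i,v_l)$ has rank at least $4$, for all $i\ne l$ in $I$.
\end{theorem}

\noindent
We add three comments.
\\[1mm]
1) Properties (A)--(C) persist under small perturbations of the subspace $V$. By differentiation, (B) holds in all degrees below $m$ as well.
\\[1mm]
2) In degree two, (B) is a transversality condition of the same type as the strong Arnold property used by Colin de Verdi\`ere \cite{CV90}.
\\[1mm]
3) We will take $m$ proportional to $n$. Counting coefficients in (B) then shows that $N$ must be exponential in $n$. This is the source of the logarithm in Theorem \ref{T:main}.
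\\[2mm]
The proof is deferred to Section \ref{S:proof}. We first deduce Theorem \ref{T:main}.

Fix $a=(a_1,...,a_N)$ and $M$ as in Theorem \ref{T:soft}. From now on $x_i$ denotes the displacement of electron $i$ from $a_i$, and we write $x=(z,y)$ with $z=(x_1,...,x_{2n})$. For an $N$-tuple $u=(u_1,...,u_N)$ of polynomials of degree at most $m$ on $\R^3$, let
$$
    F_u(x)=c_N(a+x)-\sum_{i=1}^Nu_i(x_i).
$$
Suppose that $\nabla_yF_{u^*}(0)=0$ and $D_y^2F_{u^*}(0)>0$ for some $u^*$. For $(u,z)$ near $(u^*,0)$, the function $F_u(z,\cdot)$ then has a unique minimizer $Y_u(z)$ near $0$, which is smooth in $(u,z)$. We call $W_u(z)=F_u(z,Y_u(z))$ the effective energy. By uniform convexity in $y$, we have in a fixed neighbourhood of $(u^*,0,0)$
\be \label{convex}
   F_u(z,y)\ge W_u(z)+C^{-1}|y-Y_u(z)|^2,\qquad |y-Y_u(z)|\le C|\nabla_yF_u(z,y)|.
\ee
We say that $u$ is {\it tuned at $z$} if all derivatives of $W_u-q$ of order $0,...,m$ vanish at $z$, with $q$ as in \eqref{springs}.

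\begin{proposition} \label{P:tune}
For small $\eta>0$ there is a $u^*$ as above with the following properties.
\\[1mm]
(i) $u^*$ is tuned at $0$, and the tangent space at $0$ to the graph of $Y_{u^*}$ satisfies {\rm (A)--(C)}.
\\[1mm]
(ii) Let $(u,z,r)$ be close enough to $(u^*,0,0)$, let $u$ be tuned at $z$, and let $|z'-z|\le2r$. Put $x'=(z',Y_u(z'))$. Then there is a $u'$ which is tuned at $z'$ and satisfies $u_N'=u_N$, $Y_{u'}(z')=Y_u(z')$, and
\be \label{graded}
     |D^p(u_i'-u_i)(x_i')|\le Cr^{m+1-p}\qquad(0\le p\le m,\ 1\le i\le N).
\ee
\end{proposition}

\noindent
{\bf Proof.} We remove the Taylor terms of $W_u-q$ at $z'$ in order of increasing degree $p$. Terms of degree $0$ and $1$ are removed by adding affine functions to $u_1,...,u_{2n}$, which does not affect $Y_u$. For $p\ge2$ we add to each $u_i$, $i<N$, a homogeneous polynomial $P_i(x_i-x_i')$ of degree $p$. This does not change $Y_u(z')$, $W_u(z')$ or $\nabla W_u(z')$. Let $V'$ be the tangent space to the graph of $Y_u$ at $x'$, and let $P(v)=\sum_iP_i(v_i)$.

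For $p=2$, the derivative of the quadratic Taylor term of $W_u$ in the direction $(P_i)$ is $-P|_{V'}$. If $V'$ satisfies (B), this derivative is onto. By the implicit function theorem, a small quadratic defect is then removed by a correction of comparable size.

For $p\ge3$, the minimizer moves by $O(|z-z'|^{p-1})$. So $W_u(z)$ changes by $-P((z,Y_u(z))-x')+O(|z-z'|^{2p-2})$. Thus $V'$ and the terms of degree below $p$ stay the same, and the term of degree $p$ changes exactly by $-P|_{V'}$. By (B), a defect of any size is removed by a correction of comparable size.

To prove (i), start from the quadratic $u$ with $F_u(x)=\frac12x^TMx+O(|x|^3)$. By (A) we have $D^2_yF_u(0)>0$, $V'=V$ and $W_u=O(|z|^3)$. Apply the procedure at $z'=0$. The quadratic defect is $O(\eta)$, so $V'$ stays close to $V$.

In (ii), the defect of degree $p$ is initially $O(r^{m+1-p})$, by Taylor's theorem. A correction of this size changes the defects of higher degree by $O(r^{m+1-p})$, which preserves their bounds. Induction on $p$ gives \eqref{graded}. \hfill$\Box$

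\section{Formation of a fractal microstructure} \label{S:micro}

Let $n\ge3$, $m=176\,n$ and $N\ge C_02^{6n+m}$, and fix $\eta$ and $u^*$ from Proposition \ref{P:tune}. Put
$$
   \tau=\frac1{6N},\qquad \sigma=3+\frac\tau2,\qquad
   r_{j+1}=\begin{cases}r_j^4,& j\mbox{ even},\\ r_j^{2n},& j\mbox{ odd},\end{cases}\qquad
   w_j=\Bigl(\frac{r_j}{r_0}\Bigr)^{3+\tau}.
$$
Here $r_0$ is a sufficiently small number of the form $2^{-6Nk}$, $k\in\mathbb N$, so that $b_j=w_j/w_{j+1}$ is an integer. Note that $b_j\le r_{j+1}^{-4}$. Constants $C$ may depend on the data fixed so far, but not on $r_0$ or $j$.
\\[2mm]
{\bf Cells.} We construct a tree of cells. A cell $\alpha$ of level $j$ has a centre $t_\alpha\in\R^{3n}$, a label $\ell_\alpha\in\R^3$ and potentials $u^\alpha$. These define the patch
$$
   X_\alpha(t)=(z,Y_{u^\alpha}(z)),\qquad z=(t_1,...,t_n,\,t_1+\ell_\alpha,...,t_n+\ell_\alpha),
$$
with components $X_{\alpha,i}(t)\in\R^3$. We write $X_\alpha(t_\alpha)=x^\alpha=(z^\alpha,y^\alpha)$, and $u^\alpha$ will always be tuned at $z^\alpha$.

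The only cell of level $0$ has the data $(0,0,u^*)$. A cell $\alpha$ of level $j$ has at most $b_j$ children $\beta$, with $|t_\beta-t_\alpha|\le r_j$. Their labels are
\be \label{labels}
    \ell_\beta=\ell_\alpha+\iota_\beta\,r_{j+1}^{11}\,(1,0,0),
\ee
with distinct $\iota_\beta\in\{1,...,b_j\}$. Their potentials $u^\beta$ are obtained from $u^\alpha$ by Proposition \ref{P:tune} (ii). Thus only the centres remain to be chosen. Whatever the choice,
\be \label{drift}
   |\ell_\beta-\ell_\alpha|\le r_{j+1}^7,\qquad |x^\beta-X_\alpha(t_\beta)|\le Cr_{j+1}^7,\qquad |u^\beta-u^\alpha|\le Cr_j .
\ee
So all data stay within $Cr_0$ of $(0,0,u^*)$, and the proposition remains applicable. There are at most $1/w_j$ cells of level $j$.

Fix a smooth probability density $\phi$ supported in the unit ball of $\R^{3n}$. For $\alpha$ of level $j$ and $r=r_j$, let $\lambda_\alpha=r^{-3n}\phi((t-t_\alpha)/r)\,dt$. Let $i\ne l$ belong to $I$. By (C), the three components of $X_{\alpha,i}$ and one component of $X_{\alpha,l}$ can be completed by fixed linear functions to a coordinate system near $t=0$, with bounds uniform in $\alpha$. Changing variables, we see that $(X_{\alpha,i})_\sharp\lambda_\alpha$ has a density $g_{\alpha,i}$ with
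\be \label{dens}
   {\rm supp}\,g_{\alpha,i}\subset B(x^\alpha_i,Cr),\qquad g_{\alpha,i}\le Cr^{-3},\qquad|\nabla g_{\alpha,i}|\le Cr^{-4}.
\ee
Moreover $\lambda_\alpha=\int_{\R^3}\lambda_{\alpha,i}^\xi\,d\xi$, where $\lambda^\xi_{\alpha,i}$ lives on $\{X_{\alpha,i}=\xi\}$, has mass $g_{\alpha,i}(\xi)$, and satisfies
\be \label{fibre}
   \lambda^\xi_{\alpha,i}(\{X_{\alpha,l}\in Q\})\le Cr^{-2}\quad\mbox{for every cube $Q$ of side $r^2$.}
\ee
Let $f_{j,i}=w_j\sum_\alpha g_{\alpha,i}$, the sum running over level $j$. We call level $j$ {\it uncrowded} if, for each $i\in I$, each cube of the standard grid of side $r_j$ contains $x_i^\alpha$ for at most $r_j^{-2\tau}$ cells $\alpha$. By \eqref{dens}, this implies
\be \label{uncrowded}
    \sum_\alpha g_{\alpha,i}\le Cr_j^{-3-2\tau}.
\ee
Level $0$ is uncrowded.

The next lemma makes the projections of different cells disjoint, for the electrons in $I'$, while hardly changing the marginals. Its proof uses random weights of mean one, as in multiplicative cascades \cite{KP76}.

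\begin{lemma} \label{L:step}
Let level $j$ be uncrowded, and let $r=r_j$. The children can be chosen so that level $j+1$ is uncrowded and the following hold, where $\beta\prec\alpha$ means that $\beta$ is a child of $\alpha$.
\\[1mm]
(1) The centres of two children of the same cell are at least $r^3$ apart.
\\[1mm]
(2) If $\beta\prec\alpha$, $\beta'\prec\alpha'$ and $\alpha\ne\alpha'$, then $|X_{\alpha,i}(t_\beta)-X_{\alpha',i}(t_{\beta'})|\ge2r^3$ for all $i\in I'$.
\\[1mm]
(3) $\|f_{j+1,i}-f_{j,i}\|_1\le Cr^\tau$ for all $i\in I$.
\\[1mm]
(4) $\sum_\alpha\|w_jg_{\alpha,N}-w_{j+1}\sum_{\beta\prec\alpha}g_{\beta,N}\|_1\le Cr^\tau$.
\\[1mm]
(5) $\sum_\alpha\sum_{\beta,\beta'\prec\alpha,\ \beta\ne\beta'}w_{j+1}^2|t_\beta-t_{\beta'}|^{-\sigma}\le Cw_jr^{-\sigma}$.
\end{lemma}

\noindent
{\bf Proof.} Write $r'=r_{j+1}\le r^4$, $w=w_j$, $w'=w_{j+1}$ and $b=b_j$.
\\[1mm]
{\bf Step 1: Allocating tiles.} Divide $\R^3$ into cubes (``tiles'') of side $r^2$. Independently for each $i\in I'$ and each tile $Q$, draw an owner among the cells, choosing $\alpha$ with probability
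$$
    p_{\alpha,i}(Q)=\int_Qg_{\alpha,i}\Big/\sum_{\alpha'}\int_Qg_{\alpha',i}.
$$
If the denominator vanishes, the tile has no owner and we set $p_{\alpha,i}(Q)=0$. Let $Z^0_{\alpha,i}$ equal $1/p_{\alpha,i}(Q)$ on the tiles owned by $\alpha$ in the draw for electron $i$, and $0$ elsewhere. Let $Z_{\alpha,i}$ be the same function set to zero on a deterministic exceptional set. This set consists of the tiles with $p_{\alpha,i}(Q)<r^{3\tau}$ and the $r^3$-neighbourhood of all tile boundaries. By \eqref{uncrowded} and \eqref{dens}, the integrals of $g_{\alpha,i}$ over these two parts are at most $Cr^\tau$ and $Cr$. Off the exceptional set, $\E Z_{\alpha,i}=1$. Define
$$
    Z_\alpha(t)=\prod_{l\in I'}Z_{\alpha,l}(X_{\alpha,l}(t)),
$$
and let $Z_\alpha^{(i)}$ be this product without the factor $l=i$, so that $Z_\alpha^{(N)}=Z_\alpha$. All these products have mean at most $1$ and are bounded by $r^{-3\tau N}=r^{-1/2}$.
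\\[1mm]
{\bf Step 2: The marginals of $Z_\alpha\lambda_\alpha$.} For $i\in I$ let $h_{\alpha,i}(\xi)=\int Z_\alpha^{(i)}d\lambda^\xi_{\alpha,i}$. By Step 1, $\|\E h_{\alpha,i}-g_{\alpha,i}\|_1\le Cr^\tau$. The variables $Z_\alpha^{(i)}(t)$ and $Z_\alpha^{(i)}(t')$ are independent unless $X_{\alpha,l}(t)$ and $X_{\alpha,l}(t')$ share a tile for some $l\in I'\setminus\{i\}$. In any case their covariance is at most $r^{-1/2}$. Hence \eqref{dens} and \eqref{fibre} give
$$
   {\rm Var}\,h_{\alpha,i}(\xi)\le Cr^{-1/2}r^{-3}r^{-2}=C(r^{-3}r^{1/4})^2 .
$$
Integrating the standard deviation over $B(x_i^\alpha,Cr)$, we obtain
\be \label{hg}
    \E\|h_{\alpha,i}-g_{\alpha,i}\|_1\le Cr^\tau .
\ee
Let $\tilde g_{\alpha,i}$ be the density of $(X_{\alpha,i})_\sharp(Z_\alpha\lambda_\alpha)$. Then $\tilde g_{\alpha,N}=h_{\alpha,N}$. In particular the mass $m_\alpha=\int Z_\alpha d\lambda_\alpha$ satisfies $\E|m_\alpha-1|\le Cr^\tau$.

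For $i\in I'$ we have $\tilde g_{\alpha,i}=Z_{\alpha,i}h_{\alpha,i}$, with independent factors. In this product we successively replace $h_{\alpha,i}$ by $g_{\alpha,i}$, then $Z_{\alpha,i}$ by $Z^0_{\alpha,i}$, and then $g_{\alpha,i}$ by its tile average $\bar g_{\alpha,i}$. By \eqref{hg}, Step 1 and \eqref{dens}, each replacement costs at most $Cr^\tau$ in expected $L^1$ norm. By the choice of the probabilities, $w\sum_\alpha Z^0_{\alpha,i}\bar g_{\alpha,i}$ is exactly the tile average of $f_{j,i}$, whoever the owners are. This average is within $Cr$ of $f_{j,i}$ in $L^1$. Therefore
\be \label{ftilde}
    \E\Bigl\|w\sum_\alpha\tilde g_{\alpha,i}-f_{j,i}\Bigr\|_1\le Cr^\tau\qquad(i\in I).
\ee
We also have
\be \label{energy}
   \E\iint|t-t'|^{-\sigma}Z_\alpha(t)Z_\alpha(t')\,d\lambda_\alpha(t)\, d\lambda_\alpha(t')\le Cr^{-\sigma}.
\ee
Indeed, the pairs sharing no tile contribute at most $Cr^{-\sigma}$, by independence. The other pairs have measure at most $Cr^3$. Since $2\sigma<3n$, the Cauchy-Schwarz inequality bounds their contribution by $Cr^{-1/2}r^{3/2}r^{-\sigma}$.
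\\[1mm]
{\bf Step 3: Sampling.} Cells with $m_\alpha<\frac12$ get no children. For each other cell, draw $b$ independent centres $t_\beta$ from $Z_\alpha\lambda_\alpha/m_\alpha$. Then $X_{\alpha,i}(t_\beta)$ lies in a tile owned by $\alpha$, at distance at least $r^3$ from its boundary. This gives (2).

Let $g^0_{\beta,i}$ be the density of $(X_{\alpha,i})_\sharp\lambda_\beta$, formed with the patch of the parent. Given the owners, the mean of $\lambda_\beta$ is the mollification of $Z_\alpha\lambda_\alpha/m_\alpha$ at scale $r'$. The function $Z_\alpha$ is constant on $B(t,r')$ except for a set of $t$ of $\lambda_\alpha$-measure at most $Cr'/r^2$. So the mollification changes the measure by at most $Cr^{-1/2}r'/r^2\le Cr$ in total variation. Next, $\|g^0_{\beta,i}\|_2^2\le Cr'^{-3}$, and all these functions are supported in $B(x^\alpha_i,Cr)$. Hence the expected $L^1$ distance of $b^{-1}\sum_{\beta\prec\alpha}g^0_{\beta,i}$ from its conditional mean is at most $C(r^3r'^{-3}b^{-1})^{1/2}=C(r'/r)^{\tau/2}\le Cr^\tau$. Taking the bound on $\E|m_\alpha-1|$ into account, we get for every $\alpha$
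\be \label{sample}
   \E\Bigl\|b^{-1}\sum_{\beta\prec\alpha}g^0_{\beta,i}-\tilde g_{\alpha,i}\Bigr\|_1\le Cr^\tau\qquad(i\in I).
\ee
The sampling density is at most $Cr^{-1/2-3n}$, and $b\le r^{-(3+\tau)(2n-1)}$. So the probability that a given child has a sibling within distance $r^3$ is at most $Cb\,r^{6n-1/2}\le Cr^2$.

We now apply Markov's inequality to at most $N+3$ nonnegative random variables, using \eqref{hg}--\eqref{sample}. This yields an outcome for which (3) and (4) hold with $g^0_{\beta,i}$ in place of $g_{\beta,i}$, (5) holds, and at most $Cr^2/w'$ children have a sibling within distance $r^3$. Fix this outcome. By \eqref{drift}, the maps $v\mapsto X_\beta(t_\beta+r'v)/r'$ and $v\mapsto X_\alpha(t_\beta+r'v)/r'$ differ by $O(r)$ in $C^2$ on the unit ball. The change of variables used for \eqref{dens} then gives $\|g_{\beta,i}-g^0_{\beta,i}\|_1\le Cr$. So (3) and (4) hold as stated.
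\\[1mm]
{\bf Step 4: Discarding children.} Fix $i\in I$. Let $D$ be the number of children for which $x_i^\beta$ lies in a grid cube of side $r'$ containing more than $r'^{-2\tau}$ such points. The supports of their densities cover a set of volume at most $CDr'^{3+2\tau}$. Integrating $f_{j+1,i}$ over this set and using (3) and \eqref{uncrowded}, we find
$$
    w'D\le Cr^\tau+CDr'^{3+2\tau}\,w\,r^{-3-2\tau}=Cr^\tau+C(r'/r)^\tau w'D.
$$
Hence $w'D\le Cr^\tau$. Discard these children for all $i\in I$, together with those which have a sibling within distance $r^3$. Now level $j+1$ is uncrowded and (1) holds. Properties (2)--(5) survive, with a larger constant. \hfill$\Box$
\\[2mm]
{\bf The limit.} Apply the lemma for all $j$. Let $\Omega$ be the compact space of infinite branches $\omega=(\omega_0,\omega_1,...)$ of the tree, and let $[\alpha]$ be the set of branches through $\alpha$. Along a branch, $x^{\omega_j}$, $\ell_{\omega_j}$ and $u^{\omega_j}$ converge uniformly to limits $x(\omega)=(z(\omega),y(\omega))$, $\ell(\omega)$ and $u^\omega$. These satisfy
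\be \label{limit}
  x_{n+i}(\omega)=x_i(\omega)+\ell(\omega)\ \ (i\le n),\qquad y(\omega)=Y_{u^\omega}(z(\omega)),\qquad W_{u^\omega}(z(\omega))=q(z(\omega)),
\ee
as well as $u_N^\omega=u_N^*$ and $|x(\omega)-x^{\omega_j}|\le Cr_j$. If $\omega$ and $\omega'$ first differ at level $p$, then \eqref{labels} and (2) give
\be \label{sep}
   \tfrac12r_p^{11}\le|\ell(\omega)-\ell(\omega')|\le2r_p^7,\qquad |x_i(\omega)-x_i(\omega')|\ge\tfrac12r_p^3\quad\mbox{for all }i<N.
\ee
Indeed, for $i\in I'$ the last distance is at least $2r_p^3-Cr_{p+1}$, and for the twins we subtract $2r_p^7$. Thus every electron except the last determines the branch.

Define a measure $\mu$ on $\Omega$ by letting $\mu([\alpha])$ be the decreasing limit, as $p\to\infty$, of $w_p$ times the number of descendants of $\alpha$ at level $p$. Then $\mu([\alpha])\le w_j$ for $\alpha$ of level $j$. By (3), $\mu(\Omega)\ge1-C\sum_jr_j^\tau\ge\frac12$. Let $\gamma_0=x_\sharp\mu$.

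\begin{proposition} \label{P:measure}
(i) All $N$ marginals of $\gamma_0$ are absolutely continuous.
\\[1mm]
(ii) For odd $j$, every ball of radius $r_j^3/5$ has $\gamma_0$-measure at most $w_{j+1}=r_0^{-3-\tau}r_j^{2n(3+\tau)}$.
\\[1mm]
(iii) $\iint|x-x'|^{-\sigma}d\gamma_0(x)\,d\gamma_0(x')<\infty$.
\\[1mm]
(iv) $\gamma_0(\{x_i=T(x_N)\})=0$ for every $i<N$ and every Borel map $T$.
\end{proposition}

\noindent
{\bf Proof.} ad (i): The measures $w_j\sum_\alpha(X_\alpha)_\sharp\lambda_\alpha$ converge weakly to $\gamma_0$, because $\sum_\alpha(w_j-\mu([\alpha]))\to0$ and $r_j\to0$. For $i\in I$, their marginal densities $f_{j,i}$ converge in $L^1$ by (3). For the twins, \eqref{sep} shows that the map $x_{n+i}(\omega)\mapsto x_i(\omega)$ is Lipschitz. It therefore takes null sets to null sets, and absolute continuity passes from marginal $i$ to marginal $n+i$.

ad (ii): By (1) and \eqref{sep}, branches through different cells of level $j+1$ give points at distance at least $r_j^3/2$. So the ball meets $x([\beta])$ for at most one such cell $\beta$.

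ad (iii): The measure $\mu$ has no atoms. Two branches through different children $\beta,\beta'$ of the same cell satisfy $|x(\omega)-x(\omega')|\ge\frac12|t_\beta-t_{\beta'}|$, by (1). So (5) bounds the integral by $C\sum_jw_jr_j^{-\sigma}$, which is finite since $\sigma<3+\tau$.

ad (iv): Let $g_\alpha^\infty$ be the density of $(x_N)_\sharp(\mu|_{[\alpha]})$. For each $\xi$, at most one branch has $x_i(\omega)=T(\xi)$. Hence, for every $j$, the measure in question is at most $\int\max_\alpha g^\infty_\alpha\,d\xi$, where $\alpha$ runs over level $j$. Summing (4) over all levels from $j$ on gives $\sum_\alpha\|g^\infty_\alpha-w_jg_{\alpha,N}\|_1\le Cr_j^\tau$. Also $w_jg_{\alpha,N}\le Cw_jr_j^{-3}\to0$, and all supports lie in a fixed ball. So the integral tends to $0$. \hfill$\Box$

\section{Optimality of the microstructure} \label{S:opt}

For $\ell,\xi\in\R^3$ and $i\le n$ put
$$
   \psi_i^\ell(\xi)=-2\eta\,\ell\cdot\xi-\eta|\ell|^2,\qquad \psi^\ell_{n+i}(\xi)=2\eta\,\ell\cdot\xi,
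$$
and let $\psi_i^\ell=0$ for $i>2n$. For $i<N$ we define a potential on $K_i=x_i(\Omega)$ by
$$
    U_i(x_i(\omega))=\bigl(u_i^\omega+\psi_i^{\ell(\omega)}\bigr)(x_i(\omega)).
$$
By \eqref{sep} it is well defined and continuous. Let $U_N=u_N^*$ on $K_N=\{|\xi|\le\sqrt{r_0}\}$. This ball contains all the sets $x_i(\Omega)$ in its interior. The $U_i$ are bounded independently of $r_0$.

\begin{proposition} \label{P:dual}
The function $G(x)=c_N(a+x)-\sum_iU_i(x_i)$ is nonnegative on $K_1\times\cdots\times K_N$, and its zero set is $x(\Omega)$.
\end{proposition}

\noindent
{\bf Proof.} For $i<N$ write $x_i=x_i(\omega^i)$ and $\ell_i=\ell(\omega^i)$. Completing the square gives
\be \label{square}
  R:=q(z)-\sum_{i\le2n}\psi_i^{\ell_i}(x_i)=\eta\sum_{i=1}^n\Bigl(|\zeta_i-\ell_i|^2+|\zeta_i-\zeta_1|^2-2(\ell_{n+i}-\ell_i)\cdot x_{n+i}\Bigr).
\ee
Suppose first that all $\omega^i$ equal one branch $\omega$. Then $R=0$ and $G(x)=F_{u^\omega}(z,y)-W_{u^\omega}(z)$, by \eqref{limit}. By \eqref{convex}, this is nonnegative and vanishes exactly when $x=x(\omega)$.

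Otherwise let $j$ be the last level at which all $\omega^i$ agree, and let $\alpha$ be their common cell there. We must show that $G(x)>0$. For $\omega\in[\alpha]$, summing \eqref{graded} along the branch gives
\be \label{close}
   |(u_i^\omega-u_i^\alpha)(x_i(\omega))|\le Cr_j^{m+1},\qquad|\nabla(u_i^\omega-u_i^\alpha)(x_i(\omega))|\le Cr_j^m .
\ee
Since $u^\alpha$ is tuned at $z^\alpha$ and $|z-z^\alpha|\le Cr_j$, we also have $|W_{u^\alpha}(z)-q(z)|\le Cr_j^{m+1}$. Together with \eqref{convex}, this yields
\be \label{lower}
    G(x)\ge R+C^{-1}|y-Y_{u^\alpha}(z)|^2-Cr_j^{m+1}.
\ee
The last term in \eqref{square} vanishes if $\omega^{n+i}=\omega^i$. If these branches first differ at level $p$, it is $O(r_p^7)$, while
\be \label{twin}
    |\zeta_i-\ell_i|=|x_{n+i}(\omega^{n+i})-x_{n+i}(\omega^i)|\ge\tfrac12r_p^3 .
\ee
So this term can be absorbed, and
\be \label{Rpos}
    R\ge\frac\eta2\sum_{i=1}^n\bigl(|\zeta_i-\ell_i|^2+|\zeta_i-\zeta_1|^2\bigr)\ge C^{-1}\max_{i\le n}|\ell_i-\ell_1|^2 .
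\ee
{\bf Case 1: $\omega^1,...,\omega^{2n}$ do not all agree at level $j+2$.} Then, for some $i\le n$, the branch $\omega^i$ differs at that level from $\omega^{n+i}$ or from $\omega^1$. By \eqref{Rpos} together with \eqref{twin} or \eqref{sep}, we get $R\ge C^{-1}r_{j+2}^{22}$.
\\[1mm]
{\bf Case 2: they all agree at level $j+2$.} Then $|z-z(\omega^1)|\le Cr_{j+2}$. Since $\nabla_yF_{u^{\omega^1}}$ vanishes at $x(\omega^1)$, the second inequalities in \eqref{close} and \eqref{convex} give $|y(\omega^1)-Y_{u^\alpha}(z(\omega^1))|\le Cr_j^m$. Hence $|y(\omega^1)-Y_{u^\alpha}(z)|\le Cr_{j+2}\le Cr_{j+1}^4$. By the choice of $j$, some $\omega^i$ with $2n<i<N$ differs from $\omega^1$ at level $j+1$. So $|y-y(\omega^1)|\ge\frac12r_{j+1}^3$, and therefore $|y-Y_{u^\alpha}(z)|\ge\frac14r_{j+1}^3$.
\\[1mm]
We have $r_{j+2}^{22}=r_j^{176n}=r_j^m$. In both cases \eqref{lower} thus gives $G(x)\ge C^{-1}r_j^m-Cr_j^{m+1}>0$. \hfill$\Box$
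\\[2mm]
{\bf Proof of Theorem \ref{T:main} using Theorem \ref{T:soft}.} Let $n$ be the largest integer with $C_02^{182n}\le N$. For large $N$ we have $n\ge3$ and $2n\ge\kappa\log N$, with an absolute $\kappa>0$. By Proposition \ref{P:measure} (i), there is a set of positive $\gamma_0$-measure on which each of the $N$ marginal densities, evaluated at the corresponding coordinate, is bounded. Restrict $\gamma_0$ to this set, normalize it, and translate it by $a$. The resulting probability measure $\gamma_1$ has bounded marginal densities $\rho_i$, carried by the disjoint sets $a_i+K_i$. Put $\rho=\frac1N\sum_i\rho_i$. Then $S\gamma_1$ is admissible in \eqref{Kant}.

Define $U$ on $K=\bigcup_i(a_i+K_i)$ by $U(a_i+\xi)=U_i(\xi)$. As in \cite{OA26}, the singularity of the cost takes care of configurations with two electrons in the same set $a_i+K_i$. For these, $c_N\ge1/(2\sqrt{r_0})>N\sup|U|$. All other configurations in $K^N$ are covered, after a permutation, by Proposition \ref{P:dual}. Hence every admissible plan has cost at least $N\int U\rho$. Equality holds exactly for plans concentrated on the permutations of $a+x(\Omega)$. In particular $S\gamma_1$ is a minimizer.

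Let $\gamma$ be any minimizer. Reorder each configuration so that electron $i$ lies in $a_i+K_i$. This gives a measure on $a+x(\Omega)$ whose first marginal is $N\rho|_{a_1+K_1}=\rho_1$. Since $x_1$ determines the branch, that measure is $\gamma_1$. Thus $S\gamma=S\gamma_1$, which proves uniqueness. It also gives $\gamma\le N!\,S\gamma_1$.

Now Proposition \ref{P:measure} (ii) shows that balls of radius $\eps=r_j^3/5$ have $\gamma$-mass at most $\eps^{2n}$, for all large odd $j$. So sets of upper box-counting dimension less than $2n$ are null, and so are their countable unions. This proves a). Part b) follows from (iii), since a measure of finite $\sigma$-energy vanishes on sets of Hausdorff dimension less than $\sigma$ \cite[Chapter 8]{Ma95}. Part c) follows from (iv), with $B=a_N+K_N$. \hfill$\Box$

\section{Convex geometry of the set of stiffness matrices} \label{S:proof}

This section proves Theorem \ref{T:soft}. We first obtain many soft modes from a symmetric configuration. Then we make them robust, and finally we put them in general position by adding weakly polarizable electrons one at a time.

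\begin{lemma} \label{L:rings}
For every $L\ge1$ there are $L(2L+1)$ sites and a stiffness matrix with a kernel of dimension $2L$.
\end{lemma}

\noindent
{\bf Proof.} Let $\nu=2L+1$ and $\theta_l=\pi l/\nu$. Consider the ring of sites $a_l=(\cos2\theta_l,\sin2\theta_l,0)$, $0\le l<\nu$. Rotation by $2\pi/\nu$ acts on displacements. A real symmetric matrix commuting with this action splits into Hermitian blocks indexed by the angular momentum $\chi\in\{-L,...,L\}$, and the blocks $\pm\chi$ are complex conjugate.

We claim that for each $\chi_0\in\{1,...,L\}$ the ring has an invariant stiffness matrix whose blocks $\pm\chi_0$ have one-dimensional kernels and whose other blocks are positive definite. For $0<\lambda<2$ let $e_l=(-\sin2\theta_l,\cos2\theta_l,\sqrt{2-\lambda})$. Then
$$
   8\,e_0^T\Theta(a_0-a_l)e_l=\frac{\cos2\theta_l+2-\lambda-3\cos^2\theta_l}{\sin^3\theta_l}=\frac1{\sin\theta_l}-\frac\lambda{\sin^3\theta_l}.
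$$
As diagonal block at site $l$, take a large multiple of the projection onto $e_l^\perp$. As the multiple tends to infinity, the lowest eigenvalue of block $\chi$ becomes simple and converges to $d(\chi)/(8|e_0|^2)$, where
$$
    d(\chi)=\sum_{l=1}^{\nu-1}\Bigl(\frac1{\sin\theta_l}-\frac\lambda{\sin^3\theta_l}\Bigr)\cos2\chi\theta_l .
$$
We may also add a multiple of the identity. So it suffices to find $\lambda$ for which $\chi_0$ is the unique minimizer of $d$ on $\{0,...,L\}$. We have $d(\chi+1)-d(\chi)=2(\lambda A_\chi-B_\chi)$, with
$$
   A_\chi=\sum_{l=1}^{\nu-1}\frac{\sin((2\chi+1)\theta_l)}{\sin^2\theta_l},\qquad B_\chi=\sum_{l=1}^{\nu-1}\sin((2\chi+1)\theta_l)=\cot\frac{(2\chi+1)\pi}{2\nu}.
$$
Both vanish at $\chi=L$. On $\{0,...,L\}$ the sequence $B$ is convex, and it is positive for $\chi<L$. Since $A_{\chi+1}-2A_\chi+A_{\chi-1}=-4B_\chi$ and $A_0\ge B_0$, the sequence $A$ is strictly concave, and it is also positive for $\chi<L$. Thus $A_\chi/(L-\chi)$ increases strictly and $B_\chi/(L-\chi)$ does not increase. So $B_\chi/A_\chi\in(0,1]$ is strictly decreasing for $0\le\chi<L$. Taking $\lambda$ slightly below $B_{\chi_0-1}/A_{\chi_0-1}$ proves the claim.

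Now place $L$ such rings, one for each $\chi_0$, far apart along the axis. The full matrix is a small invariant perturbation of the direct sum. Add $h_{\chi_0}{\rm Id}$ on ring $\chi_0$. For the direct sum at $h=0$, the lowest eigenvalue of block $\chi\ge1$ is zero and simple, and its derivative with respect to $h_{\chi_0}$ is $\delta_{\chi\chi_0}$. By the implicit function theorem, a small $h$ makes these $L$ eigenvalues vanish for the perturbed matrix too. Their conjugates vanish with them, and all other eigenvalues stay positive. \hfill$\Box$
\\[2mm]
For $s\in\R^3\setminus\{a_1,...,a_N\}$ define $E_s:\R^{3N}\to\R^3$ by $E_sv=\sum_i\Theta(s-a_i)v_i$. Up to sign, this is the change of the electric field at $s$ caused by the displacement $v$. Each $\Theta(s-a_i)$ equals $|s-a_i|$ times a rational function of $s$. The polynomials $|s-a_i|^2$ are irreducible and pairwise non-proportional, so no nonempty product of distinct ones is a square in $\R(s)$. By the standard description of multiquadratic field extensions,
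\be \label{roots}
   \mbox{the functions }\prod_{i\in J}|s-a_i|,\ J\subseteq\{1,...,N\},\mbox{ are linearly independent over }\R(s).
\ee

\begin{lemma} \label{L:field}
Let $X$ be a symmetric $3N\times3N$ matrix with $X_{ii}=0$ for all $i$. Then $X=0$ in each of the following cases.
\\[1mm]
(i) $E_sXE_s^T=0$ for all $s$.
\\[1mm]
(ii) $E_sXE_s^T\ge0$ for all $s$, and $XM=0$ for some stiffness matrix $M$.
\end{lemma}

\noindent
{\bf Proof.} ad (i): By \eqref{roots}, the symmetric part of $\Theta(s-a_i)X_{ij}\Theta(s-a_j)$ vanishes for each pair $i\ne j$ separately. Let $s\to a_i$ along a unit vector $e$, and put $Y=X_{ij}\Theta(a_i-a_j)$. We get
$$
    ({\rm Id}-3ee^T)Y+Y^T({\rm Id}-3ee^T)=0 .
$$
Testing with $e$ on both sides gives $e^TYe=0$ for all $e$, so $Y^T=-Y$. Applying the identity to $e$ then gives $Ye=0$. Hence $X_{ij}=0$.

ad (ii): Let $d_i(s)=\nabla|s-a_i|^{-1}$ and $\Phi=\sum_{i\ne j}d_i^TX_{ij}d_j$. The $d_i$ are harmonic away from the sites, so $\Delta\Phi=2\,{\rm tr}(E_sXE_s^T)\ge0$ there. The flux of $\nabla\Phi$ through large spheres tends to $0$.

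Near $a_i$, the function $\Phi$ is smooth apart from the term $2d_i\cdot k_i$, where $k_i=\sum_{j\ne i}X_{ij}d_j$. The constant term of $k_i$ gives a dipole potential, which has no flux through spheres around $a_i$. The linear term vanishes, because $Dk_i(a_i)=-(XM)_{ii}=0$. The rest of $k_i$ contributes $O(|s-a_i|^{-1})$ to $\nabla\Phi$. So the fluxes through small spheres tend to $0$ as well. Hence $\int\Delta\Phi=0$, which forces $E_sXE_s^T=0$. Now apply (i). \hfill$\Box$
\\[2mm]
We write $H|_V$ for the restriction to $V$ of the quadratic form of a symmetric matrix $H$. A stiffness matrix with kernel $V$ is called {\it robust} if every quadratic form on $V$ equals $H|_V$ for some block diagonal $H$.

\begin{lemma} \label{L:robust}
Suppose that some sites admit a stiffness matrix with a kernel of dimension $k$. After adding at most $2k^4$ sites, there is a robust stiffness matrix with a kernel of dimension $k$.
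\end{lemma}

\noindent
{\bf Proof.} Let $M$ be the matrix and $V$ its kernel. Consider the convex cone generated by the forms $H|_V$, with $H$ block diagonal, and $-E_s^TBE_s|_V$, with $B$ a positive definite $3\times3$ matrix. If it were not the whole space of quadratic forms on $V$, it would lie in a half-space. This would give a symmetric $X\ne0$ with range in $V$ which satisfies the hypotheses of Lemma \ref{L:field} (ii). So the cone is the whole space.

Take a basis of this space. By Carath\'eodory's theorem, each basis vector and its negative is a positive combination of at most $k^2$ generators. Add all these representations and merge terms with the same site. We obtain at most $2k^4$ distinct new sites $s_l$ such that the linear map
$$
    \Psi_0(H,B_1,B_2,...)=\Bigl(H-\sum_lE_{s_l}^TB_lE_{s_l}\Bigr)\Big|_V
$$
is onto and has a zero at which all $B_l$ are positive definite.

For $(H,B_1,B_2,...)$ near this zero and small $\eps>0$, consider the enlarged matrix. It has $M+\eps H$ on the old sites, diagonal blocks $(\eps B_l)^{-1}$ on the new ones, and the prescribed off-diagonal blocks. Take Schur complements, eliminating first the new sites and then $V^\perp$. Both eliminated blocks are positive definite. The result is a form $\eps\Psi_\eps$ on $V$, where $\Psi_\eps$ is smooth in all parameters up to $\eps=0$, with value $\Psi_0$ there. By the implicit function theorem, $\Psi_\eps$ has a zero at which its derivative is onto. At this zero the enlarged matrix is positive semidefinite, with a kernel of dimension $k$. The derivative of the Schur complement in the direction of a perturbation is the restriction of that perturbation to the kernel. Since only diagonal blocks are varied, surjectivity means robustness. \hfill$\Box$

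\begin{lemma} \label{L:add}
Let $M$ be robust, with kernel $V$. Let $s$ be a new site, $B>0$, and $H$ block diagonal. For small $\eps>0$ there is a robust stiffness matrix for $(a_1,...,a_N,s)$ with kernel
$$
    \{(J_\eps v,\,-\eps BE_sJ_\eps v):v\in V\},
$$
where $J_\eps:V\to\R^{3N}$ is linear and $J_\eps v\to v$ as $\eps\to0$.

Moreover, let $\Phi:\R^{3N}\to\R^p$ be linear and onto, with $p\le\dim V$, and suppose that $\Phi(V)\ne\R^p$. Then, for $(s,B,H)$ in an open dense set, ${\rm rank}\,\Phi J_\eps>\dim\Phi(V)$ for all small $\eps>0$.
\end{lemma}

\noindent
{\bf Proof.} Fix a linear right inverse $\mathcal R$ of the map $H\mapsto H|_V$ on block diagonal matrices. Let $\Delta$ be a small symmetric matrix. By the implicit function theorem, there is a form $f(\Delta)=-\Delta|_V+O(|\Delta|^2)$ such that the Schur complement on $V$ of $M+\Delta+\mathcal Rf(\Delta)$ vanishes. This matrix is positive semidefinite. Its kernel is the graph of a map $V\to V^\perp$ of the form $\Lambda(\Delta)+O(|\Delta|^2)$, where
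$$
    \Lambda(\Delta)v=-M^+\bigl(\Delta-\mathcal R(\Delta|_V)\bigr)v
$$
and $M^+$ is the pseudo-inverse. Taking $\Delta$ with $\Delta|_V=0$, we see that $\Lambda$ maps onto ${\rm Hom}(V,V^\perp)$.

Now let $\Delta=\eps(H-E_s^TBE_s)$. Use $M+\eps H+\mathcal Rf(\Delta)$ on the old sites and the diagonal block $(\eps B)^{-1}$ at $s$. Eliminating the new site gives the matrix above, so the kernel has the stated form. Robustness is an open condition on the kernel and therefore persists.

For the last assertion, choose $v\in V\setminus\{0\}$ with $\Phi v=0$, and $\xi\ne0$ orthogonal to $\Phi(V)$. The rank increases for small $\eps$ whenever
$$
    \xi\cdot\Phi\,\Lambda(H-E_s^TBE_s)\,v\ne0 .
$$
Since $\Phi$ is onto, $\xi\cdot\Phi$ does not vanish on $V^\perp$. So $\Delta\mapsto\xi\cdot\Phi\Lambda(\Delta)v$ is a nonzero linear functional. By Lemma \ref{L:field} (i), the matrices $H-E_s^TBE_s$ span all symmetric matrices. The left-hand side above is thus a nonzero real-analytic function of $(s,B,H)$ on a connected open set, and its zero set is closed and nowhere dense. \hfill$\Box$
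\\[2mm]
{\bf Proof of Theorem \ref{T:soft}.} Let $k=6n$. Lemmas \ref{L:rings} and \ref{L:robust} give a robust stiffness matrix with a kernel of dimension $k$ and at most $3k^4$ sites. From here on we apply Lemma \ref{L:add} repeatedly, calling each application a round. In every round we choose $(s,B,H)$ in the intersection of finitely many open dense sets. We then take $\eps$ so small that all rank bounds obtained earlier persist. Note that the components of the new coordinate span the same space of linear forms on $V$ as those of $E_sJ_\eps$, and that $E_sJ_\eps\to E_s$ on $V$.
\\[1mm]
ad (A): After at most $mk$ rounds there are $m$ disjoint groups $S_1,...,S_m$ of $k$ sites each. Fix $\xi\in\R^3\setminus\{0\}$ and a point $s_0$ which is not a site. Define the linear forms $\varphi_i(s):v\mapsto\xi\cdot\Theta(s-a_i)v_i$. The maps $v\mapsto(v_1,...,v_{2n})$ and $v\mapsto(\varphi_i(s_0)v)_{i\in S_l}$, $l=1,...,m$, are surjections from $\R^{3N}$ to $\R^k$. After $k$ further rounds, all of them are bijective on $V$. So (A) holds, and each family $(\varphi_i(s_0))_{i\in S_l}$ is a basis of $V^*$.
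\\[1mm]
ad (C): For $l=1,2$ we have $\Theta(s-a_l)^{-1}E_sv\to v_l$ as $s\to a_l$. Also $(v_1,v_2)$ has rank $6$ on $V_0$. By analyticity in $s$, we draw two conclusions for $s$ in an open dense set. First, $E_s$ has rank $3$ on $V_0$. Second, if $v_i$ has rank $3$ on $V_0$, then $(v_i,E_sv)$ has rank at least $4$ there, because this is true for $(v_i,v_1)$ or for $(v_i,v_2)$. We make this choice of $s$ in all remaining rounds.

Let $\zeta(v)=(v_{n+i}-v_i)_{i\le n}$. Three rounds applied to the maps $v\mapsto(\zeta(v),v_i)$, $i\in I$, raise the rank of every $v_i$ on $V_0$ to $3$. One more round applied to the maps $v\mapsto(\zeta(v),v_i,v_l)$ raises the rank of every pair to at least $4$. This is allowed since $3n+6\le k$. Now (C) holds, and by our choice of $s$ it holds after each later round.
\\[1mm]
ad (B): The sums $\sum_iP_i(v_i)$ over the present sites form a subspace of the homogeneous polynomials of degree $m$ on $V$. If this subspace is proper, it is annihilated by a nonzero linear functional, which we regard as a symmetric $m$-linear form $\mathcal L$ on $V^*$. We claim that $\mathcal L$ does not annihilate $(\xi\cdot E_sv)^m$ for all $s$. Otherwise
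$$
    \sum_{i_1,...,i_m}\mathcal L\bigl(\varphi_{i_1}(s),...,\varphi_{i_m}(s)\bigr)=0\quad\mbox{for all }s.
$$
Each term is a rational function times the product of $|s-a_i|$ over the indices $i$ occurring an odd number of times. A product of $m$ distinct factors arises only from the permutations of those $m$ indices. So \eqref{roots} shows that every term with distinct indices vanishes. Choosing $s=s_0$ and $i_l\in S_l$ gives $\mathcal L=0$, a contradiction.

By analyticity, the claim holds for $s$ in an open dense set. A round with such an $s$ increases the dimension of the subspace. After at most $\binom{k+m-1}m\le2^{k+m}$ rounds it is the whole space.
\\[1mm]
We have used fewer than $C_02^{6n+m}$ sites, for an absolute constant $C_0$. Further rounds bring their number to $N$. At least one such round takes place, so the last electron is not needed in (B). \hfill$\Box$

\section{Smooth densities}

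In density functional theory one requires $\sqrt\rho\in H^1(\R^3)$. Within this class, the microstructure can still be forced into the support of the plan.

\begin{theorem} \label{T:smooth}
For each $N\ge N_0$ there is a probability density $\rho\in C_c^\infty(\R^3)$ with $\sqrt\rho\in H^1(\R^3)$ such that \eqref{Kant} has exactly one symmetric minimizer. The support of every minimizer has packing dimension at least $\kappa\log N$ and Hausdorff dimension at least $3+\frac1{12N}$.
\end{theorem}

Here the mass sits on countably many smooth sheets which accumulate on the fractal. The theorem excludes every ansatz made of finitely many Lipschitz maps of fewer than $\kappa\log N$ parameters ranging over bounded sets.
\\[2mm]
{\bf Proof.} Run through a dense sequence in $\Omega$, and cover each member not yet covered by a set $[\beta]$ of very high level. This gives disjoint sets $[\beta_p]$, $p\in\mathbb N$, whose union is dense and whose complement $\Omega'$ has positive $\mu$-measure. Pick $\omega^p\in[\beta_p]$ and let $x^p=x(\omega^p)$. The set $\Omega''=\Omega'\cup\{\omega^p:p\in\mathbb N\}$ is compact, and the $\omega^p$ are isolated and dense in it.

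Consider the configurations with $x_N\in K_N$ and $x_i\in x_i(\Omega'')$ for $i<N$, in which some but not all of these $N-1$ coordinates come from $\omega^p$. They form a compact set. By Proposition \ref{P:dual}, $G\ge\delta_p>0$ on this set.

Next we construct a sheet through $x^p$. Start with the polynomials $u_i^{\omega^p}+\psi_i^{\ell(\omega^p)}$. Since $u^{\omega^p}$ is tuned at $z(\omega^p)$, formula \eqref{square} shows that the cost minus their sum vanishes at $x^p$ together with its gradient. Its Hessian is positive semidefinite, and the kernel is the $3n$-dimensional tangent space of the limiting patch. By (C), every coordinate $x_i$ is injective on a generic three-dimensional subspace of this kernel. We use the case $p=2$ in the proof of Proposition \ref{P:tune} to add a small form which penalizes the distance from this subspace. After this change of the first $N-1$ potentials, the Hessian is positive semidefinite with a three-dimensional kernel, on which every $x_i$ is still injective.

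Now minimize locally over $x_2,...,x_N$ for fixed $x_1$, and add the minimum value to the first potential, as in \cite{OA26}. We obtain smooth functions $U_i^p$ on small balls $B^p_i$ around $x_i^p$, for $i<N$, with $U_i^p(x_i^p)=U_i(x^p_i)$ and
\be \label{sheet}
    c_N(a+x)\ge\sum_{i<N}U_i^p(x_i)+U_N(x_N).
\ee
Equality holds exactly on a smooth three-dimensional sheet through $x^p$, and each coordinate is a chart of this sheet. For small balls, \eqref{sheet} and its equality case extend to all $x_N\in K_N$, by strict convexity in $x_N$.

Shrink the balls so that, for each $i$, they are disjoint for different $p$. Require also that moving $x_i$ within $B_i^p$ changes $c_N-U_i^p$ by at most $\min(1,\delta_p)/N$. Suppose that $x_i\in B_i^{p_i}$ for $i<N$, with the $p_i$ not all equal. Then the cost exceeds the sum of the potentials by at least $\max_i\delta_{p_i}-\sum_{i<N}\delta_{p_i}/N>0$.

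On the $p$-th sheet put a measure whose density is the square of a smooth compactly supported function that is positive at $x^p$. Sum these measures with positive weights, normalized to total mass one. Let the weights decrease so fast that the series of marginal densities converge in every $C^k$, and that the Dirichlet integrals of the square roots of their terms are summable. The functional $\rho\mapsto\int|\nabla\sqrt\rho|^2$ is subadditive. So after translation by $a$, the average $\rho$ of the $N$ marginals has the required regularity.

The argument of Section \ref{S:opt} shows that the symmetrization of this measure is the unique symmetric minimizer. Its support contains all points $a+x^p$, and hence $a+x(\Omega')$. The set $x(\Omega')$ has positive $\gamma_0$-measure, so Proposition \ref{P:measure} (ii) and (iii) give the dimension bounds. They pass to an arbitrary minimizer $\gamma$, since the support of $S\gamma$ is the union of finitely many permuted copies of the support of $\gamma$. \hfill$\Box$

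\end{document}
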